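\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\hit}{\mathrm{hit}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Analysis of \texorpdfstring{$k$}{k}-Median++ and \texorpdfstring{$k$}{k}-Means++\\ with Any Number of Extra Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
$D^\ell$-sampling, the rule behind $k$-means++ and $k$-median++, picks each new center with probability proportional to its current cost. Kaplan and Naori recently proved that the expected cost of $k+\Delta$ centers picked in this way is at most $\alpha_\ell B_{k,\Delta}$ times the optimum with $k$ centers. The factor $B_{k,\Delta}$ comes from a simple urn process. The constant is $2$ for metric $k$-median, where the bound is tight, and about $2.618$ for Euclidean $k$-means.

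We give a short, self-contained proof of this theorem for all $k$, $\Delta$ and $\ell$. We pad the algorithm with idle rounds, so that the probability of wasting a round is known exactly, and we charge the entire final cost to the wasted rounds at a single price. The analysis of the sampling then reduces to one square and one identity. On the geometric side, one capping lemma serves every $\ell>1$. It also gives smaller constants in general metrics: for $\ell>2$, the constant drops from $3^{\ell-1}+2^\ell$ to $3^{\ell-1}+2^{\ell-1}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Given a finite set $X$ in a metric space, an integer $k\ge1$ and an exponent $\ell>0$, the $k$-clustering problem asks for a set $C$ of $k$ centers that minimizes $\sum_{x\in X}d(x,C)^\ell$. This is $k$-median when $\ell=1$ and $k$-means when $\ell=2$. The $k$-means++ algorithm of Arthur and Vassilvitskii~\cite{AV07}, or $D^\ell$-sampling, starts from a uniformly random input point. It then repeatedly adds a random input point, with probabilities proportional to the current costs $d(x,C)^\ell$.

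With $k$ centers, the algorithm is an $O(\log k)$-approximation in expectation~\cite{AV07}. With $k+\Delta$ centers, still measured against the best $k$, the ratio improves, and it is constant once $\Delta=\Omega(k)$~\cite{ADK09,Wei16,MRS20}. Kaplan and Naori~\cite{KN26} recently found a single bound for all $\Delta\ge0$ that is exact for metric $k$-median:
\begin{equation}
\label{eq:main}
    \E[\cost(C_{\rm final})]\le\alpha_\ell B_{k,\Delta}\OPT .
\end{equation}
Here $B_{k,0}=1+H_{k-1}$, where $H_j$ is the $j$th harmonic number. For $\Delta\ge1$, the factor $B_{k,\Delta}$ is defined by an urn called the \emph{equal-mass process} (Section~\ref{subsec:equal-mass}).

To our knowledge, theirs is the only proof of~\eqref{eq:main}. It charges payments, at two different rates, to a random subset of the past and future wasted samples. The payments are verified by a backward induction that treats two extreme values of the probability of a wasted sample, with the help of a coupling of two urns. The case $\Delta=0$ is obtained by perturbing the urn by an amount that depends on the input. The constants $\alpha_\ell$ rest on two separate capping arguments and, for Euclidean $\ell>2$, on a moment inequality from Banach space theory~\cite{Aji13}. We show that none of these steps is needed.

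\subsection{Our Results}
\label{subsec:results}

We prove~\eqref{eq:main}, the main theorem of~\cite{KN26} (their Theorem~4.5), for every $k\ge1$, $\Delta\ge0$ and $\ell>0$ (Theorem~\ref{thm:main}). Our constants are listed in Table~\ref{tab:constants}. There $\varphi=(1+\sqrt5)/2$, and $\xi_\ell$ is the solution $t>1$ of
\begin{equation}
\label{eq:xi}
    t-\frac{t}{(t-1)^2}=2^\ell .
\end{equation}
The left-hand side increases from $-\infty$ to $\infty$, and it exceeds $t-1$ for $t\ge3$. So $\xi_\ell$ is unique, and for $1<\ell\le2$ we have $\xi_\ell\le\xi_2\approx4.383$ and $\xi_\ell<2^\ell+1$. Our constants are therefore never larger than those of~\cite{KN26}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Exponent & Space & \cite{KN26} & This paper\\
\hline
$0<\ell\le1$ & any metric & $2$ & $2$\\
$1<\ell\le2$ & Euclidean & $1+\varphi$ & $1+\varphi$\\
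$1<\ell\le2$ & any metric & $\min\{\xi_2,\,3^{\ell-1}+2^\ell\}$ & $\xi_\ell$\\
$\ell>2$ & Euclidean & $3^{\ell-1}+2^{\ell-1}$ & $3^{\ell-1}+2^{\ell-1}$\\
$\ell>2$ & any metric & $3^{\ell-1}+2^{\ell}$ & $3^{\ell-1}+2^{\ell-1}$\\
\hline
\end{tabular}
\caption{The constant $\alpha_\ell$ in~\eqref{eq:main}.}
\label{tab:constants}
\end{table}

Apart from textbook inequalities, the proof uses one outside result, Schoenberg's embedding theorem. As in~\cite{KN26}, it is needed only in Euclidean space with $1<\ell<2$. For completeness, we also include the instance of~\cite{KN26} on which $2B_{k,\Delta}$ is tight for metric $k$-median (Theorem~\ref{thm:tight}). We do not revisit their other lower bounds or their estimates of $B_{k,\Delta}$.

\subsection{Overview of the Analysis}
\label{subsec:overview}

\paragraph{Balancing.}
Let $P$ be a cluster of an optimal solution, with optimal cost $\phi(P)$. The part of its current cost that exceeds $\alpha_\ell\phi(P)$ is its \emph{balanced mass}. This much sampling weight can be set aside within $P$ so that a sample from it, called a \emph{hit}, serves $P$ at expected cost at most $\alpha_\ell\phi(P)$. A hit \emph{settles} $P$, and every other sample is a \emph{miss}. For all $\ell>1$, we set the weight aside by capping, and we analyze the cap with one application of H\"older's inequality.

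\paragraph{Idle rounds.}
The current cost is at most $A+U$. Here $U$ is the balanced mass of the $j$ unsettled clusters, and $A$ is a quantity with expectation at most $\alpha_\ell\OPT$. We fill the gap between the cost and $A+U$ with \emph{idle} rounds, which add no center and count as misses. This can only hurt the algorithm. It makes the probability of a miss exactly $A/(A+U)$, so there is no range of probabilities to consider.

\paragraph{One price for all misses.}
Think of $A$ as $\Delta$ permanent items of mass $a=A/\Delta$, and of $U$ as $j$ removable items of mass $u=U/j$. At the end there are $\Delta+j$ items, and there have been exactly $\Delta+j$ misses. So all of $A+U$ is paid for if each miss pays the average mass of a final item. We forecast this average by pretending that all future rounds pick items uniformly, and we call the forecast the \emph{price}.

Two facts complete the proof. First, the price does not increase in expectation. The reason is that the algorithm deletes removable items faster than the uniform rule exactly when they are heavier than the permanent ones, and the resulting drift is a nonpositive multiple of $(a-u)^2$. Second, let $F$ be the expected number of future misses under the uniform rule. Then the expected drop in the reserve $aF$ covers the price of a new miss. The initial reserve is $A\cdot B_{k,\Delta}$.

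\subsection{Additional Related Work}
\label{subsec:related}

Charging wasted samples at the average cost of an uncovered cluster is Dasgupta's argument~\cite{Das13}. Makarychev, Reddy and Shan~\cite{MRS20} bound the cost of the covered clusters by a supermartingale similar to $A$. Balancing originates in the work of Kaplan, Naori and Raz~\cite{KNR23} on online facility location. For $\ell\le1$ we use the weights that Huang and Jiang~\cite{HJ26} introduced for that problem. Idle rounds are a form of the fictitious transitions used to uniformize Markov chains~\cite{Jen53}.

From~\cite{KN26} we take the framework of hits and misses, the quantity $A$, the equal-mass process, the idea of capping, the cost split and the use of Schoenberg's theorem in Lemma~\ref{lem:flat-good}, and the lower-bound instance. For $\Delta\ge1$, our potential function equals their expected payment plus $A$ (Remark~\ref{rem:relation}). What we add is the padding, the split of this function into a price and a reserve with separate one-step bounds, and a single sharper capping lemma.

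For Euclidean $k$-means with $\Delta=0$, Reddy~\cite{Red26} determined the exact ratio, which is $2H_{k-1}+2$ for $k\ge19$. His proof tracks repeated samples from a cluster and relies on finite exact computations. It improves on~\eqref{eq:main} in that case, but his theorem does not cover extra centers, other exponents or general metrics. He also uses the word ``price'', for Dasgupta's average.

\section{Preliminaries}
\label{sec:prelim}

The input is a finite multiset $X$ in a metric space $(\mathcal M,d)$. For the current nonempty set of centers $C\subseteq\mathcal M$, write $D(x)=\min_{c\in C}d(x,c)$. For $Y\subseteq X$, let $\cost(Y,C)=\sum_{x\in Y}D(x)^\ell$, and let $\cost(C)=\cost(X,C)$. The algorithm picks its first center uniformly from $X$. Each later center is a \emph{$D^\ell$-sample}: it equals $x$ with probability $D(x)^\ell/\cost(C)$. The algorithm stops when it has $k+\Delta$ centers or when the cost is zero, and $C_{\rm final}$ is its output.

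Fix an optimal solution with $k$ centers. It partitions $X$ into $k$ \emph{optimal clusters}, some of which may be empty. For such a cluster $P$ with center $c^*$, put $d_x^*=d(x,c^*)$ and $\phi(P)=\sum_{x\in P}(d_x^*)^\ell$. Thus $\OPT=\sum_P\phi(P)$. Throughout, $\alpha=\alpha_\ell$ is the constant in the last column of Table~\ref{tab:constants}.

For $\ell>1$, let $\gamma=1/(\ell-1)$. Call positive weights $\theta_1,\ldots,\theta_r$ \emph{admissible} if $\sum_i\theta_i^{-\gamma}\le1$. For admissible weights, H\"older's inequality gives
\begin{equation}
\label{eq:holder}
    (z_1+\dots+z_r)^\ell\le\theta_1z_1^\ell+\dots+\theta_rz_r^\ell
    \qquad\text{for all } z_1,\ldots,z_r\ge0 .
\end{equation}
If $\ell\le2$, then $\gamma\ge1$, so weights with $\sum_i1/\theta_i\le1$ are admissible.

Schoenberg's theorem~\cite{Sch38} states that if $0<\ell\le2$ and $Y$ is a finite subset of a Euclidean space, then there is a map $f$ from $Y$ to a Euclidean space with $\|f(x)-f(y)\|^2=\|x-y\|^\ell$ for all $x,y\in Y$. For $\ell=2$, the identity is such a map.

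\section{Balancing the Sampling Mass}
\label{sec:balancing}

Fix a nonempty set of centers $C$. The \emph{balanced mass} of an optimal cluster $P$ is
\[
    b_P=\max\{\cost(P,C)-\alpha\phi(P),\,0\}.
\]
It cannot increase when a center is added. Call a probability distribution $\pi$ on $P$ \emph{good} if
\[
    \sum_{x\in P}\pi(x)\cost(P,\{x\})\le\alpha\phi(P).
\]
The following lemma contains all the geometry that we need.

\begin{lemma}
\label{lem:balancing}
Every nonempty optimal cluster $P$ has the following two properties.
\begin{enumerate}
\item[\textup{(P1)}] The uniform distribution on $P$ is good.
\item[\textup{(P2)}] If $b_P>0$, there is a good distribution $\pi_P$ with $b_P\,\pi_P(x)\le D(x)^\ell$ for all $x\in P$.
\end{enumerate}
\end{lemma}

The rest of this section proves the lemma. We abbreviate $n=|P|$, $\phi=\phi(P)$ and $b=b_P$.

\paragraph{The case $\ell\le1$.}
Here $\alpha=2$. Since $d^\ell$ is a metric, we may assume that $\ell=1$. Then $\cost(P,\{x\})\le\phi+nd_x^*$. If $\pi(x)$ is a nonincreasing function of $d_x^*$, Chebyshev's sum inequality gives $n\sum_x\pi(x)d_x^*\le\phi$, so $\pi$ is good. This proves (P1). For (P2), let $e(x)=\max\{D(c^*)-d_x^*,0\}$. The triangle inequality gives $D(x)-2d_x^*\le e(x)\le D(x)$. Hence $\sum_{y\in P}e(y)\ge b$, and we can take $\pi_P(x)=e(x)/\sum_{y\in P}e(y)$.

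\paragraph{The case $\ell>1$.}
Call a distribution $\pi$ on $P$ \emph{flat} if $\pi(x)\le\kappa/n$ for all $x$, where
\[
    \kappa=\frac{\alpha}{\alpha-1}\quad\text{if }\ell\le2,
    \qquad\qquad
    \kappa=\frac34\cdot2^{\ell-1}\quad\text{if }\ell>2 .
\]
Since $\kappa>1$, the uniform distribution is flat. So (P1) and (P2) follow from the next two lemmas.

\begin{lemma}
\label{lem:flat-exists}
If $b>0$, there is a flat distribution $\pi$ with $b\,\pi(x)\le D(x)^\ell$ for all $x\in P$.
\end{lemma}

\begin{proof}
Let $\tau=\kappa b/n$ and $Z=\sum_{x\in P}\min\{D(x)^\ell,\tau\}$. If $Z\ge b$, then $\pi(x)=\min\{D(x)^\ell,\tau\}/Z$ works. Suppose that $Z<b$, and split $P$ into $S=\{x\in P:D(x)^\ell>\tau\}$ and $T=P\setminus S$. Both parts are nonempty, since otherwise $Z$ would equal $\cost(P,C)$ or $\kappa b$. With $\sigma=(\kappa-1)|S|/|T|$, we have
\begin{equation}
\label{eq:light}
    \cost(T,C)=Z-|S|\tau<\frac{n\tau}{\kappa}-|S|\tau=\frac{1-\sigma}{\kappa}\,|T|\tau .
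\end{equation}
In particular, $0<\sigma<1$. We check below that the three weights
\[
    \alpha,\qquad \frac{\alpha|T|}{|S|}=\frac{\alpha(\kappa-1)}{\sigma},\qquad \frac{\kappa}{1-\sigma}
\]
are admissible. For $x\in S$ and $y\in T$, apply~\eqref{eq:holder} to $D(x)\le d_x^*+d_y^*+D(y)$:
\[
    D(x)^\ell\le\alpha(d_x^*)^\ell+\frac{\alpha|T|}{|S|}(d_y^*)^\ell+\frac{\kappa}{1-\sigma}D(y)^\ell .
\]
Averaging over $y$, summing over $x$ and using~\eqref{eq:light} gives $\cost(S,C)\le\alpha\phi+|S|\tau$. Therefore $Z=\cost(T,C)+|S|\tau\ge\cost(P,C)-\alpha\phi=b$, a contradiction.

It remains to check the weights. For $\ell\le2$ we have $\alpha(\kappa-1)=\kappa$, so their reciprocals sum to $1/\alpha+1/\kappa=1$. For $\ell>2$ we have $\alpha\ge3^{\ell-1}$ and $\kappa-1\ge\frac14\cdot2^{\ell-1}$. By the concavity of $z\mapsto z^\gamma$, their powers $\theta_i^{-\gamma}$ sum to at most
\[
    \frac13+\frac23\left[\frac14(4\sigma)^\gamma+\frac34\left(\frac{4(1-\sigma)}{3}\right)^{\gamma}\right]
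    \le\frac13+\frac23=1. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:flat-good}
Every flat distribution $\pi$ is good.
\end{lemma}

\begin{proof}
First consider Euclidean space with $\ell\le2$, where $\alpha=1+\varphi$ and $\kappa=\varphi$. Let $f$ be Schoenberg's map on $P\cup\{c^*\}$, let $\mu$ be the centroid of $f(P)$, and let $V=\sum_{y\in P}\|f(y)-\mu\|^2$. For every $z\in P\cup\{c^*\}$, the centroid identity gives $\cost(P,\{z\})=V+n\|f(z)-\mu\|^2$. Taking $z=c^*$ shows that $V\le\phi$. Averaging over $z$ drawn from $\pi$ gives at most $V+\kappa V\le\alpha\phi$.

In the remaining cases, put $\lambda=\kappa$ if $\ell\le2$, and $\lambda=(3/2)^{\ell-1}$ if $\ell>2$. The pairs $(2^{\ell-1},2^{\ell-1})$ and $(\lambda,\alpha)$ are both admissible. Let $t(y)=n\pi(y)/\kappa\in[0,1]$. Applying~\eqref{eq:holder} with each pair to $d(x,y)\le d_x^*+d_y^*$ and mixing the two bounds gives
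\[
    d(x,y)^\ell\le t(y)\,2^{\ell-1}\bigl((d_x^*)^\ell+(d_y^*)^\ell\bigr)
    +(1-t(y))\bigl(\lambda(d_x^*)^\ell+\alpha(d_y^*)^\ell\bigr).
\]
Let $\psi=\sum_yt(y)(d_y^*)^\ell$, and note that $\sum_yt(y)=n/\kappa$ and $\sum_x\pi(x)(d_x^*)^\ell=\kappa\psi/n$. Multiplying by $\pi(x)$ and summing over $x,y\in P$, we get
\[
    \sum_{x\in P}\pi(x)\cost(P,\{x\})\le\bigl(2^\ell+\lambda(\kappa-1)\bigr)\psi+\alpha(\phi-\psi).
\]
So it suffices that $2^\ell+\lambda(\kappa-1)\le\alpha$. For $\ell\le2$, this holds with equality by~\eqref{eq:xi}. For $\ell>2$, it rearranges to $2^{\ell-1}\le\frac14\cdot3^{\ell-1}+(3/2)^{\ell-1}$. By AM--GM, the right-hand side is at least $(9/2)^{(\ell-1)/2}\ge2^{\ell-1}$.
\end{proof}

\begin{remark}
The theorem of~\cite{KN26} is phrased for an arbitrary balancing construction with constant $\alpha$, and Section~\ref{sec:sampling} covers that generality too. Such a construction keeps mass at least $b_P$ in $P$. Normalizing this mass gives (P2) with $\cost(P,C\cup\{x\})$ in place of $\cost(P,\{x\})$, which is all that we use. Property (P1) follows, as in their Lemma~3.1, by moving a single center far from $P$: then $D(x)^\ell/b_P\to1/n$, which forces $\pi_P$ to approach the uniform distribution.
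\end{remark}

\section{Analysis of the Sampling Process}
\label{sec:sampling}

\subsection{Padding with Idle Rounds}
\label{subsec:padding}

We analyze a slowed-down version of the algorithm. It starts with the same first center. The optimal cluster containing that center is \emph{settled}, and the other $k-1$ are \emph{unsettled}. At any time, let $j$ be the number of unsettled clusters, and define
\[
    A=\sum_{P\text{ settled}}\cost(P,C)+\alpha\sum_{P\text{ unsettled}}\phi(P),
    \qquad
    U=\sum_{P\text{ unsettled}}b_P,
    \qquad
    u=\frac Uj,
\]
with $u=0$ if $j=0$. Since $\cost(P,C)\le\alpha\phi(P)+b_P$, we always have $\cost(C)\le A+U$. Given its cluster, the first center is uniform in that cluster, so (P1) gives
\begin{equation}
\label{eq:start}
    \E[A_{\rm start}]\le\alpha\OPT .
\end{equation}

The process then runs for $k+\Delta-1$ \emph{rounds}. In a round, the point $x$ is added to $C$ with probability $D(x)^\ell/(A+U)$. With the leftover probability the round is \emph{idle} and nothing is added. If $A+U=0$, the round is idle. Suppose that the added point $x$ lies in an unsettled cluster $P$ with $b_P>0$. Then with probability $b_P\pi_P(x)/D(x)^\ell$, which is at most $1$ by (P2), we call the round a \emph{hit} of $P$, and $P$ becomes settled. All other rounds, including the idle ones, are \emph{misses}.

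Thus a hit of $P$ has probability $b_P/(A+U)$, and given such a hit, the new center has distribution $\pi_P$. In particular, whenever $A+U>0$,
\begin{equation}
\label{eq:probabilities}
    \Pr[\hit]=\frac{ju}{A+U},\qquad \Pr[\miss]=\frac{A}{A+U}.
\end{equation}

Given the past and given that a round is not idle, its center is a $D^\ell$-sample. So if we follow the last round by ordinary $D^\ell$-samples until the algorithm would stop, we obtain a run of the algorithm. These further samples can only lower the cost. Hence
\begin{equation}
\label{eq:end}
    \E[\cost(C_{\rm final})]\le\E[A_{\rm end}+U_{\rm end}],
\end{equation}
where the subscript refers to the state after the last round. Let $m$ count the misses so far. The number of hits is $k-1-j$, so after the last round $m=\Delta+j$.

From now on, a prime marks the value of a quantity after the next round. Expectations of primed quantities are conditioned on the history before that round.

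\begin{lemma}
\label{lem:round}
Conditioned on a miss, and also conditioned on a hit, $\E[A']\le A$ and $\E[u']\le u$.
\end{lemma}

\begin{proof}
Adding a center increases no cost and no balanced mass, which proves the claim for a miss. A hit of $P$ also replaces the term $\alpha\phi(P)$ in $A$ by the new cost of $P$. The expectation of that cost is at most $\alpha\phi(P)$ because $\pi_P$ is good. The hit also removes $b_P$ from $U$. Given a hit, the expected mass removed is $\sum_{P\text{ unsettled}}b_P^2/U\ge u$ by Cauchy--Schwarz. Hence $\E[U'\mid\hit]\le(j-1)u$, which gives $\E[u'\mid\hit]\le u$.
\end{proof}

We use the lemma as follows. Suppose that an expression is linear in $A'$ and $u'$, with nonnegative coefficients that are determined by the history and by whether the round is a hit. To bound its expectation from above, we may replace $A'$ and $u'$ by $A$ and $u$.

\subsection{The Equal-Mass Comparison}
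\label{subsec:equal-mass}

The \emph{equal-mass process} with permanent weight $\Gamma>0$ is a Markov chain whose state is a number of removable items. When $i$ items are present, a step is a miss with probability $\Gamma/(\Gamma+i)$ and changes nothing. Otherwise it is a hit and deletes one item. Let $R_{j,s}$ be the expected number of items left after $s$ steps, starting from $j$ items, when $\Gamma=\Delta$. Define
\[
    B_{k,0}=1+H_{k-1},
    \qquad
    B_{k,\Delta}=1+\frac{R_{k-1,k+\Delta-1}}{\Delta}\quad\text{for }\Delta\ge1 .
\]

\begin{theorem}
\label{thm:main}
Let $k\ge1$ and $\Delta\ge0$ be integers, let $\ell>0$, and let $\alpha_\ell$ be as in the last column of Table~\ref{tab:constants}. Then $D^\ell$-sampling with $k+\Delta$ centers satisfies
\[
    \E[\cost(C_{\rm final})]\le\alpha_\ell B_{k,\Delta}\OPT .
\]
\end{theorem}

By~\eqref{eq:start} and~\eqref{eq:end}, it suffices to give a potential $\Psi$ that starts at $A\cdot B_{k,\Delta}$, does not increase in expectation, and is at least $A+U$ after the last round.

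\subsubsection{Extra Centers: \texorpdfstring{$\Delta\ge1$}{Delta at least 1}}

Run the equal-mass process with $\Gamma=\Delta$ from $j$ items. Let $q_s(j)$ be the probability that step $s+1$ is a miss, and let
\[
    F_s(j)=q_0(j)+\dots+q_{s-1}(j)
\]
be the expected number of misses in the first $s$ steps. The number of items never grows, so $q_s(j)$ is nondecreasing in $s$. If $J$ of $k-1$ items survive $k+\Delta-1$ steps, then $\Delta+J$ of these steps are misses. Therefore $F_{k+\Delta-1}(k-1)=\Delta B_{k,\Delta}$.

Now consider the padded process with $j$ unsettled clusters and $s$ rounds left. Write $q=q_s(j)$, $F=F_s(j)$ and $a=A/\Delta$. The \emph{price} is
\[
    v=qa+(1-q)u,
\]
and the \emph{reserve} is $aF$. The price does not rise in expectation, and the reserve pays for each new miss.

\begin{lemma}
\label{lem:price}
If $s\ge1$, then $\E[v']\le v$ and $\E[\mathbf 1_{\miss}\,v'+a'F']\le aF$.
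\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Delta\ge1$]
Let $\Psi=mv+aF$. Since $m'=m+\mathbf 1_{\miss}$, Lemma~\ref{lem:price} gives $\E[\Psi']\le\Psi$. At the start, $m=0$ and $\Psi=aF_{k+\Delta-1}(k-1)=A\cdot B_{k,\Delta}$. At the end, $F=0$, $q=\Delta/(\Delta+j)$ and $m=\Delta+j$, so $\Psi=\Delta a+ju=A+U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
If $A+U=0$, all terms vanish, so assume that $A+U>0$. After a miss, $q$ and $F$ become $q_{\rm m}=q_{s-1}(j)$ and $F_{\rm m}=F_{s-1}(j)$. After a hit, they become $q_{\rm h}=q_{s-1}(j-1)$ and $F_{\rm h}=F_{s-1}(j-1)$. If $j=0$, read the terms with a factor $j$ as zero. Conditioning on the first step of the equal-mass process gives
\[
    (\Delta+j)\,q=\Delta q_{\rm m}+jq_{\rm h},
    \qquad
    (\Delta+j)\,F=\Delta(1+F_{\rm m})+jF_{\rm h}.
\]
Since $F-F_{\rm m}=q_{\rm m}$ by definition, these rearrange to
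\begin{equation}
\label{eq:urn}
    j(q_{\rm h}-q)=\Delta(q-q_{\rm m}),
    \qquad
    j(F-F_{\rm h})=\Delta(1-q_{\rm m}).
\end{equation}

By Lemma~\ref{lem:round}, we may replace $a'$ and $u'$ by $a$ and $u$ in both claims. By~\eqref{eq:probabilities}, a miss and a hit have probabilities $\Delta a/(A+U)$ and $ju/(A+U)$. Using $v=u+q(a-u)$ and the first identity in~\eqref{eq:urn}, we get
\[
    (A+U)\,\E[v'-v]
    \le(a-u)\bigl[\Delta a(q_{\rm m}-q)+ju(q_{\rm h}-q)\bigr]
    =-\Delta(q-q_{\rm m})(a-u)^2\le0,
\]
because $q\ge q_{\rm m}$. For the second claim, a miss is charged $q_{\rm m}a+(1-q_{\rm m})u$ and lowers the reserve by $q_{\rm m}a$. A hit lowers the reserve by $a(F-F_{\rm h})$. By the second identity in~\eqref{eq:urn},
\[
    (A+U)\,\E[\mathbf 1_{\miss}\,v'+a'F'-aF]
    \le\Delta a\cdot(1-q_{\rm m})u-ju\cdot a(F-F_{\rm h})=0. \qedhere
\]
\end{proof}

\begin{remark}
\label{rem:relation}
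Substituting $F=R_{j,s}+\Delta-m$ shows that $\Psi=A+\Phi$, where $\Phi$ is the expected payment in~\cite[Lemma~4.6]{KN26}. Including $A$ is what lets every miss pay the same price, so that the drift splits into the two displays above. The padding removes the need to consider miss probabilities below $A/(A+U)$, and with it the coupling in~\cite[Lemma~4.7]{KN26}.
\end{remark}

\subsubsection{No Extra Centers: \texorpdfstring{$\Delta=0$}{Delta = 0}}

Here the price is simply $u$, as in Dasgupta's analysis~\cite{Das13}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Delta=0$]
Let $\Psi=mu+(1+H_j)A$. It starts at $A\cdot B_{k,0}$. At the end $m=j$, so $\Psi\ge U+A$. To bound $\E[\Psi']$, we again replace $A'$ and $u'$ by $A$ and $u$. If $U=0$, then $u=0$ and no hit is possible, so $\Psi$ does not change. Otherwise, a miss raises $\Psi$ by $u$ and a hit lowers it by $A/j$. By~\eqref{eq:probabilities},
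\[
    (A+U)\,\E[\Psi'-\Psi]\le A\cdot u-ju\cdot\frac Aj=0. \qedhere
\]
\end{proof}

\subsection{Tightness for Metric \texorpdfstring{$k$}{k}-Median}
\label{subsec:tight}

The following theorem and its instance are from~\cite[Theorem~4.8]{KN26}.

\begin{theorem}
\label{thm:tight}
For all $k\ge1$ and $\Delta\ge0$, the worst-case ratio $\E[\cost(C_{\rm final})]/\OPT$ for metric $k$-median is exactly $2B_{k,\Delta}$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives the upper bound. For the lower bound, fix $\Gamma>0$, take $N$ large, and let $\varepsilon=\Gamma/(2N)$. Consider a star with $N$ near leaves at distance $\varepsilon$ from its hub and $k-1$ far leaves at distance $1-\varepsilon$. The input consists of the leaves. Centers at the hub and at the far leaves show that $\OPT\le\Gamma/2$.

As $N\to\infty$, the first center is a near leaf with probability tending to $1$. From then on, each unsampled far leaf costs $1$. The near leaves together cost between $\Gamma-2\varepsilon(k+\Delta)$ and $\Gamma$. So the transition probabilities of the number of unsampled far leaves converge to those of the equal-mass process with permanent weight $\Gamma$. Let $J$ be the number of items that this process leaves after $k+\Delta-1$ steps, starting from $k-1$. The worst-case ratio is then at least
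\[
    \frac{\Gamma+\E[J]}{\Gamma/2}=2\left(1+\frac{\E[J]}{\Gamma}\right).
\]
For $\Delta\ge1$, take $\Gamma=\Delta$. For $\Delta=0$, we have $\E[J]\ge\Pr[J\ge1]=1-\prod_{i=1}^{k-1}\frac{i}{i+\Gamma}$. Divided by $\Gamma$, this bound tends to $H_{k-1}$ as $\Gamma\to0$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The proof shows where the bound can be lost. Slack comes only from idle rounds, from the estimates in (P1) and Lemma~\ref{lem:round}, and from the square $(a-u)^2$ in the drift of the price. For $\Delta\ge1$, all of these vanish in the limit on the star instance, where the algorithm becomes the equal-mass process.

For Euclidean $k$-means with $\Delta=0$, Reddy's result~\cite{Red26} shows that the constant $1+\varphi$ can be lowered to $2$ once $k\ge19$. His gain comes from later samples that reduce the cost of a cluster that already has a center, an effect that Lemma~\ref{lem:round} ignores. Can that gain be combined with the price used here, to give the constant $2$ for large $k$ when $\Delta\ge1$?

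\end{document}
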